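\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\cA{\mathcal A}\def\cL{\mathcal L}\def\cR{\mathcal R}
\def\BB{\mathbb B}\def\DD{\mathbb D}\def\KK{\mathbb K}\def\QQ{\mathbb Q}
\def\RR{\mathbb R}\def\TT{\mathbb T}\def\ZZ{\mathbb Z}
\def\rk{\operatorname{rk}}\def\Tor{\operatorname{Tor}}
\def\Ind{\operatorname{Ind}}\def\Frac{\operatorname{Frac}}
\def\tx{\tilde x}

\begin{document}
\title{Noncommutative marked surfaces embed in skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein and Retakh attached an algebra $\cA_\Sigma$ to every marked surface $\Sigma$ and showed that it is a universal localization of the group algebra of a triangle group. They conjectured that $\cA_\Sigma$ embeds in the skew field of fractions of that group algebra. This was recently established for unpunctured surfaces with boundary. We prove the conjecture for all marked surfaces: bordered or closed, orientable or not, with any number of ordinary and special punctures.
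\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper shows that the algebra of noncommutative curves on an arbitrary marked surface is a subalgebra of a skew field.

Berenstein and Retakh \cite{BR} assign to a marked surface $\Sigma$ an algebra $\cA_\Sigma$ with one invertible generator $x_\gamma$ for each directed curve $\gamma$ between marked points. For a polygon the relations are
\begin{equation}\label{eq:relations}
x_{ij}x_{kj}^{-1}x_{ki}=x_{ik}x_{jk}^{-1}x_{ji},\qquad
x_{j\ell}=x_{jk}x_{ik}^{-1}x_{i\ell}+x_{ji}x_{ki}^{-1}x_{k\ell},
\end{equation}
for distinct $i,j,k$ and cyclically ordered $(i,j,k,\ell)$ respectively. Their main theorem is a noncommutative Laurent phenomenon. For every triangulation $\Delta$, each $x_\gamma$ is a sum of elements of the triangle group $\TT_\Delta$, and $\cA_\Sigma$ is obtained from $\QQ\TT_\Delta$ by universally inverting these sums.

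This gives a homomorphism from $\cA_\Sigma$ to the skew field $\Frac(\QQ\TT_\Delta)$, but says nothing about its kernel. Even $\QQ\langle x,y\rangle[(xy)^{-1}]$ has zero divisors, by Bergman's example \cite[Remark 2.5]{BR}. Conjecture 3.38 of \cite{BR} predicts that the kernel is always zero. We prove this conjecture in full (Theorem \ref{th:main}):
\begin{equation}\label{eq:main}
\cA_\Sigma\hookrightarrow \Frac(\QQ\TT_\Delta)\quad\text{for every $\Sigma$ and every $\Delta$.}
\end{equation}
In particular, $\cA_\Sigma$ has no zero divisors, and all of its clusters have the same skew field of fractions.

For polygons, \cite[Section 2.15]{BR} reduces \eqref{eq:main} to a conjecture on similar primes, which we do not need. The closest earlier result is due to Ramani \cite[Theorem 3.1.3]{R}, who proved \eqref{eq:main} for unpunctured surfaces with boundary. Fox \cite{F} gave another proof for polygons. The sequel \cite{BHR} extends the Laurent phenomenon to tagged triangulations. As far as we know, \eqref{eq:main} was open for punctured and for closed surfaces.

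Ramani expresses curves through independent holonomy matrices and shows that the inverted elements are atoms of a free ideal ring (fir), so that Cohn's theory \cite{C} applies. Both ingredients fail in general. First, curves factor: a loop at $u$ around a puncture $p$ has the form $x_{up}T_px_{pu}$. Second, for closed $\Sigma$ the group $\TT_\Delta$ has a closed surface group as a free factor, so $\QQ\TT_\Delta$ is usually not a fir.

We replace $\QQ\TT_\Delta$ by a \emph{holonomy algebra} $\Lambda_\Sigma$, whose modules are twisted local systems with a square-zero operator at each marked point. A curve generates a subalgebra of $\Lambda_\Sigma$ that is finite over its center. Our key result (Theorem \ref{th:rigid}) says that, for primitive curves, simple modules over this subalgebra induce to simple torsion modules. Thus all factorizations take place inside such subalgebras, where they are harmless. The proof is an Euler characteristic count for subspaces carried along geodesics in a tree. We cut a closed surface along a curve and let the geodesics spiral into the cut.

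Several ideas come from elsewhere. The description of noncommutative curves by local systems and spectral covers is due to Goncharov and Kontsevich \cite{GK}, and $2\times2$ matrix models are also used in \cite{R,F}. Controlling a localization by simple torsion modules is the method of Cohn and Schofield \cite{C,S,S2}. Our homological hypotheses are modelled on Jaikin-Zapirain's criterion for Sylvester domains (see \cite{HL}). The count is a linear relative of Stallings' folding \cite{St}, in the spirit of \cite{Fr,EPS}.

Section \ref{sec:surfaces} states the results and reduces them to Theorem \ref{th:rigid}, which is proved in Sections \ref{sec:strands} and \ref{sec:closed}. The Appendix contains the ring theory. All algebras are over $\QQ$, modules are left modules unless stated otherwise, and $\otimes$ means $\otimes_\QQ$.

\section{Noncommutative surfaces and their holonomy}\label{sec:surfaces}

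\subsection{Definitions and main results}
We follow \cite[Section 3]{BR}. Thus $\Sigma$ is a compact connected surface with a finite set $I\ne\emptyset$ of marked points (boundary points and punctures) meeting every boundary component, and a finite set $I_s$ of special punctures. A triangulation $\Delta$ cuts $\Sigma$ into triangles and monogons, each monogon containing one special puncture. If there are no triangles, then $\cA_\Sigma$ is a free group algebra and there is nothing to prove. We assume that there is a triangle.

Glue ideal hyperbolic triangles without shear according to $\Delta$, folding each special loop in half. The result is $\Pi/\Gamma$, where $\Pi$ is an ideal polygon (possibly the whole plane) and $\Gamma\subset PGL_2(\RR)$. Let $V\subset\RR\mathbb P^1$ be the set of lifts of marked points. Lifts of punctures are \emph{cusps}, and the other points of $V$ have trivial stabilizers. The torsion elements of $\Gamma$ are the half-turns about lifts of special punctures.

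Nontrivial curves and polygons in $\Sigma$ are the $\Gamma$-orbits of pairs and of cyclically ordered tuples of distinct points of $V$. Like the canonical polygons of \cite[Section 3.4]{BR}, polygons may wrap around punctures. So $\cA_\Sigma$ is generated by $x_{uv}^{\pm1}$, $u\ne v$ in $V$, subject to \eqref{eq:relations} and $x_{gu,gv}=x_{uv}$ for $g\in\Gamma$.

The group $\TT_\Delta$ has generators $t_\gamma$, $\gamma\in\Delta$, and a relation $t_{\gamma_1}t_{\bar\gamma_2}^{-1}t_{\gamma_3}=t_{\bar\gamma_3}t_{\gamma_2}^{-1}t_{\bar\gamma_1}$ for each triangle. A special loop $\lambda$ equals its reverse $\bar\lambda$. By \cite[Theorems 3.30 and 3.36]{BR},
\begin{equation}\label{eq:BR}
\cA_\Sigma=\QQ\TT_\Delta[S_\Delta^{-1}],
\end{equation}
where $S_\Delta$ consists of the expansions of all $x_\gamma$. Each expansion is a nonempty sum of monomials $t_{\gamma_1}t_{\bar\gamma_2}^{-1}t_{\gamma_3}\cdots$ along edge paths of odd length with the same endpoints as $\gamma$.

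\begin{proposition}\label{pr:group}
We have $\TT_\Delta=\pi_1(\tilde\Sigma)*F$, where $F$ is free and $\tilde\Sigma$ is a double cover of $\Sigma$ ramified once in each face of $\Delta$. Moreover, $S_\Delta\subset F\cdot\QQ\pi_1(\tilde\Sigma)\cdot F$, and $\TT_\Delta$ has a free normal subgroup with quotient $\ZZ$.
\end{proposition}

We prove this in Section \ref{ss:group}. By \cite[Theorem B]{HL}, the group algebra of such a group has a universal skew field of fractions, over which every stably full matrix is invertible. (A square matrix $P$ is \emph{stably full} if no $P\oplus I_t$ factors through a smaller size.) We denote this skew field by $\Frac(\QQ\TT_\Delta)$. It is the free skew field when $\TT_\Delta$ is free. For one-relator $\TT_\Delta$ it is the Lewin--Lewin field used in \cite{BR}; see \cite[Section 7]{FS}.

\begin{theorem}\label{th:main}
For every marked surface $\Sigma$ and every triangulation $\Delta$, the canonical homomorphism $\cA_\Sigma\to\Frac(\QQ\TT_\Delta)$ is injective.
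\end{theorem}

\begin{corollary}\label{cor:main}
The algebra $\cA_\Sigma$ is a domain, and $\Frac(\QQ\TT_\Delta)$ is its universal skew field of fractions for every $\Delta$. If $\Sigma$ has boundary, then $\cA_\Sigma$ is a fir.
\end{corollary}

Both are proved in Section \ref{ss:proof}, by means of the following algebra. Let $\hat\Gamma$ be the preimage of $\Gamma$ in the group of real $2\times2$ matrices of determinant $\pm1$. For a cusp $p$, let $g_p\in\hat\Gamma$ be the lift of a generator of its stabilizer that is $SL_2(\RR)$-conjugate to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\begin{definition}
The \emph{holonomy algebra} $\Lambda_\Sigma$ is generated by the group $\hat\Gamma$, with the matrix $-1$ identified with the scalar $-1$, and by elements $N_v$, $v\in V$, subject to
$$N_v^2=0,\qquad gN_vg^{-1}=\det(g)N_{gv},\qquad N_p=g_p-1\ \text{ for cusps $p$}.$$
Let $\BB_\Sigma$ be its universal localization at the elements
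$$s_{uv}=(N_u+N_v)^2=N_uN_v+N_vN_u,\qquad u\ne v.$$
\end{definition}

\begin{proposition}\label{pr:holonomy}
(a) There is a homomorphism $\phi:\BB_\Sigma\to M_2(\cA_\Sigma)$. It is injective if $\Sigma$ is closed.

(b) The algebra $\cA_\Sigma$ embeds in $\mathsf e\BB_\Sigma\mathsf e*\QQ F'$ for some nonzero idempotent $\mathsf e$ and some free group $F'$.
\end{proposition}

\begin{theorem}\label{th:B}
For every $\Sigma$, the algebra $\BB_\Sigma$ embeds in a simple Artinian ring.
\end{theorem}

We prove these in Sections \ref{ss:holonomy} and \ref{ss:proof} respectively.

\subsection{Triangle groups and proof of Proposition \ref{pr:group}}\label{ss:group}
Take two vertices $i',i''$ for each $i\in I$, and an edge $i'\to j''$ for each directed edge of $\Delta$ from $i$ to $j$. Here we count both directions of a special loop. This graph double covers the graph of $\Delta$. Every face has odd length, so the cover extends over it with one branch point. We get a connected surface $\tilde\Sigma$. Its faces are hexagons, which read the triangle relations, and bigons, which read $t_\lambda=t_{\bar\lambda}$.

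Hence $\TT_\Delta$ is the fundamental group of $\tilde\Sigma$ with all vertices identified. This is $\pi_1(\tilde\Sigma)*F$, where $F$ is freely generated by chosen paths from a base vertex to the others. The monomials of $x_\gamma$ are paths in $\tilde\Sigma$ with common endpoints, which gives the claim about $S_\Delta$.

If $\Delta$ has $t$ triangles, then $\chi(\tilde\Sigma)=2\chi(\Sigma)-t-|I_s|$. For closed $\Sigma$ this is even, since $3t+|I_s|$ is twice the number of edges. So $\tilde\Sigma$ is not a projective plane. Therefore $\pi_1(\tilde\Sigma)$ is free, or it maps onto $\ZZ$ with free kernel. The last claim now follows from the Kurosh theorem. \qed

\begin{remark}
We do not use the list of groups in \cite[Theorem 3.26]{BR}. For closed $\Sigma$ with special punctures that list gives a free group, whereas $\tilde\Sigma$ is closed in this case too.
\end{remark}

\subsection{Holonomy of curves and proof of Proposition \ref{pr:holonomy}}\label{ss:holonomy}
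Choose a $\hat\Gamma$-invariant set $\hat V\subset\RR^2$ consisting of two opposite vectors on each line of $V$. For $u,v\in\hat V$ put $\tx_{uv}=\operatorname{sgn}\det(u,v)\,x_{uv}$, which is $0$ if $u=\pm v$. As in \cite[Section 2.7]{BR}, the relations \eqref{eq:relations} are equivalent to
\begin{equation}\label{eq:signed}
\tx_{uv}=\tx_{ua}\tx_{ba}^{-1}\tx_{bv}+\tx_{ub}\tx_{ab}^{-1}\tx_{av}\qquad(a\ne\pm b).
\end{equation}
Equivariance becomes $\tx_{gu,gv}=\det(g)\tx_{uv}$.

Fix $a\ne\pm b$, and define rows and columns
$$\langle u|=(\tx_{ua},\tx_{ub}),\qquad |v\rangle=(\tx_{ba}^{-1}\tx_{bv},\ \tx_{ab}^{-1}\tx_{av})^T.$$
Then $|a\rangle,|b\rangle$ is the standard basis, and $\langle u|v\rangle=\tx_{uv}$. For $u\ne\pm v$, relation \eqref{eq:signed} gives
\begin{equation}\label{eq:identity}
1=|u\rangle\tx_{vu}^{-1}\langle v|+|v\rangle\tx_{uv}^{-1}\langle u|.
\end{equation}
So $|u\rangle,|v\rangle$ is a basis of columns and $\langle u|,\langle v|$ is a basis of rows.

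Let $\phi(g)$ have columns $|ga\rangle,|gb\rangle$. Relation \eqref{eq:signed} for the pair $ga,gb$ gives $\phi(g)|v\rangle=|gv\rangle$. Hence $\phi$ is a representation of $\hat\Gamma$, $\phi(-1)=-1$, and $\langle gu|\phi(g)=\det(g)\langle u|$.

For a cusp $p$, the matrix $\phi(N_p):=\phi(g_p)-1$ annihilates $|p\rangle$ and $\langle p|$. By \eqref{eq:identity} it equals $|p\rangle T_p\langle p|$ for some $T_p\in\cA_\Sigma$. This $T_p$ is invertible, because $\tx_{u,g_pu}=\tx_{up}T_p\tx_{pu}$. For the other points of $V$ put $\phi(N_v)=|v\rangle\langle v|$. The relations of $\Lambda_\Sigma$ hold and each $\phi(N_u+N_v)$ is invertible, so $\phi$ is defined on $\BB=\BB_\Sigma$.

In $\BB$, the unit $s_{uv}$ commutes with $N_u$ and $N_v$. So $N_uN_vs_{uv}^{-1}$ and $N_vN_us_{uv}^{-1}$ are complementary idempotents. They generate the right ideals $L_u=N_u\BB$ and $L_v=N_v\BB$, and $N_u$ maps $L_v$ isomorphically onto $L_u$. Put $\mathsf e=N_aN_bs_{ab}^{-1}$ and $\cR=\operatorname{End}(L_a)=\mathsf e\BB\mathsf e$. Then $\phi(\mathsf e)$ is the matrix unit $E_{11}$, so $\phi$ restricts to a homomorphism $\cR\to\cA_\Sigma$.

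Since $g_p$ acts trivially on $L_p$ and on $\BB/L_p$, we can choose isomorphisms $|v\rangle':L_a\to L_v$ and $\langle v|':\BB/L_v\to L_a$ with
$$|gv\rangle'=g|v\rangle',\qquad\langle gv|'=\det(g)\langle v|'g^{-1}.$$
The composites $\tx'_{uv}=\langle u|'\,|v\rangle'\in\cR$ are invertible for $u\ne\pm v$, and they are equivariant. They satisfy \eqref{eq:signed} because $\BB=L_u\oplus L_v$ for all $u\ne\pm v$.

Thus $\tx_{uv}\mapsto\tx'_{uv}$ defines a homomorphism $M_2(\cA_\Sigma)\to M_2(\cR)\cong\BB$, where the isomorphism uses the basis $|a\rangle',|b\rangle'$. It sends $\phi(g)$ to $g$. For closed $\Sigma$ the group $\hat\Gamma$ generates $\Lambda_\Sigma$, so this is a left inverse of $\phi$. This proves (a).

Let $F'$ be free on symbols $\alpha_v,\beta_v$ that depend only on the marked point under $v$. Then $\tx_{uv}\mapsto\alpha_u\tx'_{uv}\beta_v$ defines a homomorphism $\psi:\cA_\Sigma\to\cR*\QQ F'$. The columns $\phi(|v\rangle')$ and $|v\rangle$ both freely generate the image of $\phi(N_v)$. So $|v\rangle=\phi(|v\rangle')\bar\beta_v$ for a unit $\bar\beta_v$, and likewise $\langle u|=\bar\alpha_u\phi(\langle u|')$. By equivariance, these units depend only on the marked point. Together with $\phi|_\cR$ they define a left inverse of $\psi$. This proves (b). \qed

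\subsection{Standard surfaces and primitive pairs}\label{ss:primitive}
A \emph{free holonomy algebra} is a finite free product $\Lambda$ of copies of
$$\QQ[N]/(N^2),\qquad\QQ[\sigma]/(\sigma^2+1),\qquad\QQ[\tau^{\pm1}].$$
Let $G$ be the free product of the cyclic groups generated by the corresponding elements $1+N$, $\sigma$ (of order two) and $\tau$. Each $g\in G$ defines a unit of $\Lambda$ up to sign, which we also denote by $g$.

Let $T$ be the Bass--Serre tree of the following graph of groups. It has a vertex $o$ with trivial group, a pendant edge at $o$ for each two-dimensional factor, and a loop at $o$ for each Laurent factor. Vertices of $T$ in the orbit of $o$ are \emph{central}, and the others are \emph{special points}. A special point $r$ has a cyclic stabilizer $G_r$, which spans a two-dimensional algebra $A_r$.

Call $\Sigma$ \emph{standard} if it is orientable and one of the following holds.

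$\bullet$ $\Sigma$ has boundary. Then $\Lambda_\Sigma$ is a free holonomy algebra. Its group $G$ is the free product of $\Gamma$ and one group $\langle1+N_v\rangle$ for each marked boundary point. The set $V$ is a set of special points of $T$.

$\bullet$ $\Sigma$ is closed, $|I|\ge2$, and $\Sigma$ is not a sphere with $|I|+|I_s|\le4$. Then we cut off a disk containing two punctures $p_1,p_2$ and no other point of $I\cup I_s$, along a curve $c$. This gives
\begin{equation}\label{eq:amalgam}
G:=\Gamma=G_1*_{\langle c\rangle}G_2,\qquad\Lambda_\Sigma=\Lambda_1*_C\Lambda_2,\qquad C=\QQ[c^{\pm1}].
\end{equation}
Here $\Lambda_1,\Lambda_2$ are free holonomy algebras, and $G_1$ is generated by $g_{p_1},g_{p_2}$, with $c=g_{p_1}g_{p_2}$. In suitable generators of $\Lambda_2$,
\begin{equation}\label{eq:c}
c=\pm g_1\cdots g_m[\tau_1,\tau_1']\cdots[\tau_k,\tau_k'],\qquad m+4k\ge3,
\end{equation}
where the $g_i$ generate the two-dimensional factors. Let $Y$ be the Bass--Serre tree of \eqref{eq:amalgam}. The \emph{special points} of $G$ are the cusps and the centers of half-turns, that is, the translates of special points of $G_1$ and $G_2$.

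In either tree, $T$ or $Y$, the stabilizer $G_r$ of a special point fixes a unique vertex $[r]$ and acts freely on edges. For special points $p\ne q$ put $G_{pq}=\langle G_p,G_q\rangle$ and $A_{pq}=A_p*A_q$. The \emph{arc} of $(p,q)$ is the segment from $[p]$ to $[q]$, and we call $p,q$ its ends. If the arc has positive length, then $G_{pq}=G_p*G_q$ by ping-pong. The $G_{pq}$-translates of the arc then form a subtree, and they meet only at their ends.

We say that $(p,q)$ \emph{carries} $(u,v)$ if $u,v\in G_{pq}\cdot\{p,q\}$. This relation is transitive. A pair is \emph{minimal} for a tree if its arc has positive length and no pair with a shorter arc carries it. A pair of length zero carries only pairs of length zero.

\begin{definition}
If $\Sigma$ has boundary, a pair is \emph{primitive} if it is minimal for $T$. If $\Sigma$ is closed, a pair is \emph{primitive} if it is a translate of one of the following:

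(I) a minimal pair for $Y$;

(II) a minimal pair for the tree of $G_2$;

(III) the pair $(p_1,p_2)$.
\end{definition}

Every pair of distinct points of $V$ is carried by a primitive pair.

A \emph{hull} of an algebra $\Lambda$ is a simple Artinian ring $\DD\supset\Lambda$ with
$$\Tor_1^\Lambda(\DD,\DD)=0,\qquad\Tor_2^\Lambda(\DD,-)=0.$$
The \emph{rank} $\rk M$ of a module is the length of $\DD\otimes_\Lambda M$ divided by the length of $\DD$. We call $M$ \emph{good} if $\Tor^\Lambda_1(\DD,M)=0$, and \emph{null} if it is good and of rank zero. Submodules of good modules are good. It follows that null modules are closed under kernels, cokernels and extensions.

\begin{theorem}\label{th:rigid}
If $\Sigma$ is standard, then $\Lambda=\Lambda_\Sigma$ has a hull with the following property. Let $(p,q)$ be primitive, let $M$ be good, and let $U\subset M$ be a finite-dimensional $A_{pq}$-submodule. Then $\Lambda\otimes_{A_{pq}}U$ has rank zero, and the map $\Lambda\otimes_{A_{pq}}U\to M$ is injective.
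\end{theorem}

We prove this in Section \ref{ss:bordered} for surfaces with boundary, and in Section \ref{sec:closed} for closed surfaces.

\subsection{Proof of Theorems \ref{th:B} and \ref{th:main}}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
First let $\Sigma$ be standard. Given $u\ne v$, choose a primitive pair $(p,q)$ that carries $(u,v)$, and put $A=A_{pq}$. Let $n_p,n_q$ be the generators of $A_p,A_q$ with square $0$ or $-1$. Then $A$ is a Clifford algebra, free of rank four over its center $\QQ[z]$, where $z=n_pn_q+n_qn_p$. The elements $N_u,N_v$ lift to conjugates of $\pm n_p$ or $\pm n_q$ in $A$, which have reduced trace zero. So $s=s_{uv}$ lifts to $\QQ[z]$. The lift is nonzero, because $\BB_\Sigma\ne0$ by Proposition \ref{pr:holonomy}. Hence $A/sA$ is finite-dimensional.

If $sm=0$ with $m\in\DD$, then $Am$ is finite-dimensional. By Theorem \ref{th:rigid}, $\Lambda m\subset\DD$ has rank zero, so $m=0$. Thus $s$ is invertible in $\DD$, and $M=\Lambda/\Lambda s$ is null.

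Take a composition series $(U_i)$ of the image of $A$ in $M$. By Theorem \ref{th:rigid}, the modules $\Lambda\otimes_AU_i$ form a filtration of $M$ by null submodules. Its factors $E=\Lambda\otimes_AU$ are null, with $U$ simple and $sU=0$. In particular, $\BB_\Sigma\otimes_\Lambda E=0$.

If $K\subsetneq E$ is null, then $E/K$ is good and contains $U$. By Theorem \ref{th:rigid}, $E\to E/K$ is injective, so $K=0$. Lemma \ref{le:criterion} now shows that $\BB_\Sigma\to\DD$ is injective.

Next let $\Sigma$ be a sphere with $|I|+|I_s|\le4$. Then $\chi(\tilde\Sigma)=8-2(|I|+|I_s|)\ge0$, so $\pi_1(\tilde\Sigma)$ is trivial or $\ZZ^2$. By \eqref{eq:BR} and Proposition \ref{pr:group}, $\cA_\Sigma$ is the free product of a commutative domain and $\QQ F$. It embeds in a simple Artinian ring by Theorem \ref{th:schofield}. So does $\BB_\Sigma$, by Proposition \ref{pr:holonomy}(a).

Finally, let $\Gamma'\subset\Gamma$ have index two and contain all $g_p$, and let $\Sigma'=\Pi/\Gamma'$. Comparing presentations shows that $\BB_\Sigma$ is a crossed product of $\BB_{\Sigma'}$ with $\ZZ/2$. So it embeds in $M_2(\BB_{\Sigma'})$. Taking $\Gamma'=\Gamma\cap PSL_2(\RR)$ reduces the theorem to orientable $\Sigma$. A closed orientable surface with $|I|=1$ has positive genus or $|I_s|\ge2$, since it has a triangle. In both cases a subgroup $\Gamma'$ as above exists, and $\Sigma'$ has two punctures. All cases are now covered.
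\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} and Corollary \ref{cor:main}]
Let $\BB_\Sigma\subset\DD$ with $\DD$ simple Artinian. By Proposition \ref{pr:holonomy}(b), $\cA_\Sigma$ embeds in $\mathsf e\DD\mathsf e*\Frac(\QQ F')$. This embeds in a simple Artinian ring by Theorem \ref{th:schofield}. The theorem follows from \eqref{eq:BR} and Lemma \ref{le:universal}.

By Cramer's rule, every matrix over $\cA_\Sigma$ is stably associated to one over $\QQ\TT_\Delta$. So $\Frac(\QQ\TT_\Delta)$ is also universal for $\cA_\Sigma$. If $\Sigma$ has boundary, then $\TT_\Delta$ is free and $\QQ\TT_\Delta$ is a fir. A stably finite universal localization of a fir at full matrices is again a fir \cite[Theorem 7.11.7]{C}; see also \cite[Lemma 2.7]{F}.
\end{proof}

\section{Strands in free products}\label{sec:strands}

In this section $\Lambda$ is a free holonomy algebra, with group $G$ and tree $T$. Its factors have the flat hulls $M_2(\QQ)$, $\QQ(\sqrt{-1})$ and $\QQ(\tau)$. Repeated use of Lemma \ref{le:hull} gives a hull $\DD$ of $\Lambda$ that is free over each $A_r$. Therefore
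\begin{equation}\label{eq:half}
\rk(\Lambda\otimes_{A_r}U)=\tfrac12\dim U
\end{equation}
for every finite-dimensional $A_r$-module $U$.

We allow $\Lambda$ to come with an element $c$ of the form \eqref{eq:c}. If it does not, everything involving $c$ is to be omitted. Let $\Omega\ni o$ be the axis of $c$, and let $\xi$ be its attracting end. In one period, $\Omega$ meets $m+4k$ central vertices and uses a pair of edges at each. Translated to $o$, these pairs form a cycle of length $m+4k\ge3$ on the set of edges at $o$. In particular they are distinct, so
\begin{equation}\label{eq:axis}
\text{if $g\Omega$ and $\Omega$ share two edges at a central vertex, then $g\in\langle c\rangle$.}
\end{equation}
Hence both $\xi$ and $\Omega$ have stabilizer $\langle c\rangle$, and the repelling end of $c$ is not in $G\xi$.

\subsection{Families of strands}
A \emph{family of strands} in a good module $M$ is a $G$-set $\cL$ with finitely many orbits, with the following equivariant data. Each $l\in\cL$, with stabilizer $G_l$, has a finite-dimensional space $0\ne U_l\subset M$ and a $G_l$-orbit of geodesics in $T$, called its \emph{arcs}. Each strand must be of one of four kinds:

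(S1) an arc joins special points $p\ne q$, and $G_l=G_{pq}$;

(S2) an arc joins a special point $p$ to an end in $G\xi$, and $G_l=G_p$;

(S3) the arc joins two distinct ends in $G\xi$, and $G_l=1$;

(S4) the arc is $g\Omega$, and $G_l=g\langle c\rangle g^{-1}$.

The union of the arcs of $l$ is a subtree $T_l$. At an interior vertex of an arc, $T_l$ has exactly two edges and the stabilizer in $G_l$ is trivial. Let $\Ind U_l$ be the $\Lambda$-module generated by $U_l$ subject only to the action of $G_l$.

For a vertex or edge $x$, let $\cL_x=\{l:x\in T_l\}$. Let $\cL_\xi$ be the set of strands with an arc ending at $\xi$. Write $U_X=\sum_{l\in X}U_l$ for $X\subset\cL$, and $U_x=U_{\cL_x}$. Then $U_\cL$ is a $\Lambda$-module and $U_\xi$ is a finitely generated $C$-module. Let $d$ be the rank of $U_\xi$ over $C$, with $d=0$ if $\cL_\xi$ is empty.

The family is \emph{tight} if the sum of the spaces $U_{\cL_e\cap\cL_{e'}}$, over the unordered pairs of distinct edges $e,e'$ at $o$, is direct.

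\begin{lemma}\label{le:count}
We have $\rk U_\cL\le d/2$. If equality holds, then:

(a) the family is tight;

(b) if moreover each sum $U_e=\sum_{l\in\cL_e}U_l$ is direct, then $U_\cL=\bigoplus_{l\in\cL/G}\Ind U_l$.
\end{lemma}

\begin{proof}
Let $l_1,\dots,l_s$ represent the $\langle c\rangle$-orbits of strands of kinds (S2) and (S3) in $\cL_\xi$. Choose them so that their arcs ending at $\xi$ contain $c^{-1}o$. For large $n$, cut these arcs at $c^no$ and discard the part beyond. Do the same for all translates. Let $U'_x$ be the sum of the $U_l$ over the strands whose truncated tree contains $x$. This space is finite-dimensional.

Let $e$ be an edge at a special point $r$. A strand through $e$ also contains some $ge$ with $1\ne g\in G_r$, and $1,g^{-1}$ span $A_r$. So $U'_e$ is $A_r$-stable, and $U'_r=U'_e$. Consider the boundary map
\begin{equation}\label{eq:complex}
\bigoplus_e\Lambda\otimes U'_e\longrightarrow(\Lambda\otimes U'_o)\oplus\bigoplus_r\Lambda\otimes_{A_r}U'_r,
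\end{equation}
where $e$ and $r$ run over orbit representatives. Its cokernel $H$ maps onto $U_\cL$.

Replace every $U'_x$ by $M$. Then \eqref{eq:complex} becomes an injective map with cokernel $M$, by \eqref{eq:MV} and the standard resolution over $\QQ[\tau^{\pm1}]$. That map stays injective after tensoring with $\DD$, because $M$ is good. The source of \eqref{eq:complex} is a direct summand of its source. So \eqref{eq:complex} also stays injective, and \eqref{eq:half} gives
\begin{equation}\label{eq:euler}
\rk U_\cL\le\rk H=\dim U'_o-\tfrac12\sum_{e\ni o}\dim U'_e.
\end{equation}

Let $U''_o\subset U'_o$ be the sum over those strands whose truncated tree has two edges at $o$. We bound its codimension after translating to $c^no$. The strands with a leaf there are exactly $l_1,\dots,l_s$, while the strands $c^il_j$ with $1\le i\le n$ have two edges there. Put $W_n=\sum_{i=0}^n\sum_jc^iU_{l_j}$. For large $n$,
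$$\dim U'_o/U''_o\le\dim W_n/cW_{n-1}=\dim W_n-\dim W_{n-1}=d.$$

Choose a basis of $U''_o$ consisting of vectors from individual strands with two edges at $o$. Label each vector by these two edges. Extend it to a basis of $U'_o$ by vectors from strands with a leaf at $o$, each labelled by one edge. Then $U'_e$ contains all basis vectors whose label contains $e$. So the right side of \eqref{eq:euler} is at most $\frac12\dim U'_o/U''_o\le d/2$.

If $\rk U_\cL=d/2$, then these basis vectors span $U'_e$. So $U'_e\cap U'_{e'}$ is spanned by the vectors labelled $\{e,e'\}$, and the sum of these intersections is direct. Letting $n\to\infty$ proves (a).

Under the hypothesis of (b), all the sums defining $U'_e$ and $U'_o$ are direct. A homomorphism from $H$ to a module $M'$ is then the same as an equivariant collection of linear maps $U_l\to M'$. (Such a collection is $A_r$-linear on $U'_r$, again because $1,g^{-1}$ span $A_r$.) Thus $H=\bigoplus\Ind U_l$.

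Let $K$ be the kernel of $H\to U_\cL$. It has rank zero, since $U_\cL$ is good and has the same rank as $H$. As $\Lambda$ is free over each $A_r$, the snake lemma embeds $K$ in the free module $\bigoplus_e\Lambda\otimes(M/U'_e)$. Since $\Lambda\subset\DD$, this forces $K=0$.
\end{proof}

\subsection{Blocks and folds}\label{ss:blocks}
The \emph{blocks} of a set of strands are the parts $X$ of its finest partition for which the sum of the $U_X$ is direct. This partition exists because each linear relation involves finitely many strands. A set is \emph{connected} if it has only one block. Blocks are connected, and a connected subset lies in a single block.

Let $X$ be a block of $\cL_e$, and let $x$ be an endpoint of $e$.

$\bullet$ $X$ \emph{passes} $x$ if all its arcs through $e$ continue beyond $x$ along the same edge $e'$, and $X$ is a block of $\cL_{e'}$.

$\bullet$ $X$ \emph{folds} at a special point $r$ with $[r]=x$ if the following holds for each $l\in X$. Either the arc of $l$ through $e$ ends at $r$, or it continues along $ge$, where $1\ne g\in G_r$ and $g^{-1}l\in X$.

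\begin{lemma}\label{le:dichotomy}
In a tight family, every block of $\cL_e$ passes or folds at each endpoint of $e$.
\end{lemma}

\begin{proof}
At a central vertex, tightness makes $\cL_e\cap\cL_{e'}$ a union of blocks of $\cL_e$, and also of $\cL_{e'}$. So every block passes.

Let the endpoint be a special point $r$. If $G_r=\langle\sigma\rangle$ has order two, then $\cL_e=\cL_{\sigma e}$ and $\sigma$ permutes the blocks. A block $X$ folds if $\sigma X=X$, and passes otherwise.

Now let $G_r=\langle1+N\rangle$. Define an involution of $\cL_e$ as follows. Put $l^*=l$ if the arc ends at $r$. Put $l^*=g_l^{-1}l$ if it continues along $g_le$, where $g_l=1+\kappa_lN$ with $\kappa_l\ne0$. The space $U_l+U_{l^*}$ is $N$-stable.

Let $\pi:U_e\to U_X$ be the projection along the other blocks, and put $\theta=\pi N|_{U_X}$. Let $l\in X$. If $l^*\in X$, then $\theta^2U_l=0$. If $l^*\notin X$, then $\pi(1-\kappa_lN)U_l=0$, so $\theta=1/\kappa_l$ on $U_l$.

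Generalized eigenspaces are independent, and $X$ is connected. So there are two possibilities. In the first, $X^*=X$ and $X$ folds. In the second, $X^*\cap X=\emptyset$ and $g_l=g$ is constant on $X$. Then $X^*=g^{-1}X$ is connected, so it lies in a block $Z\ne X$. The block $Z$ also falls under the second possibility, so $Z^*=gZ$ is connected and contains $X$. Hence $X=gZ$, which is a block of $\cL_{ge}$.
\end{proof}

Let $(p,q)$ be a pair of positive length, and let $U\ne0$ be a finite-dimensional $A_{pq}$-submodule of $M$. The \emph{strands of $(p,q)$} are the cosets $l=gG_{pq}$. Here $U_l=gU$, and the arcs of $l$ are the translates of the arc of $(p,q)$ by the elements of the coset. These strands, together with blocks, passing and folding, make sense in the tree $Y$ as well.

\begin{lemma}\label{le:minimal}
Let $(p,q)$ be minimal for $T$ or for $Y$. Suppose that every block at every edge passes or folds at both endpoints. Then a block $X$ consisting of strands of $(p,q)$ has one element.
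\end{lemma}

\begin{proof}
Follow $X$ in both directions. Arcs are finite, so $X$ folds at special points $r$ and $r'$, and it passes every interior vertex of the segment $J$ between them.

Let $l\in X$, and walk from $J$ along the arc of $l$ that contains it. At $r$, the arc either ends or continues along $gJ$ with $g\in G_r$. In the latter case the block of $l$ along $gJ$ is $gX$, which folds at $gr'$. By induction, and likewise in the other direction, both ends of the arc lie in $G_{rr'}\cdot\{r,r'\}$. So $(r,r')$ carries a translate of $(p,q)$. By minimality the arc is $J$ itself, with ends $r,r'$.

Thus every $l\in X$ has the form $gG_{pq}$ with $g\{p,q\}=\{r,r'\}$. Two distinct strands in $X$ would give an element $h\ne1$ preserving $\{p,q\}$. Since $G_p\cap G_q=1$, it swaps $p$ and $q$ and has order two. So $h$ generates $G_s$ for a special point $s$, and $[s]$ is the midpoint of the arc of $(p,q)$. Then $(p,s)$ is a shorter pair that carries $(p,q)$, a contradiction.
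\end{proof}

\begin{lemma}\label{le:axis}
Let the family be tight.

(a) Every block of $\cL_\xi$ is a block of $\cL_e$ for all edges $e$ of $\Omega$ close enough to $\xi$.

(b) If a block of some $\cL_e$ contains a strand of kind (S4), then all its strands are of kind (S4) and have the same arc.
\end{lemma}

\begin{proof}
Suppose that an arc of $l$ contains a ray of $\Omega$. We claim that the block $X$ of $l$ passes every vertex far enough along the ray. If the arc is $\Omega$, the argument applies at every vertex.

Suppose that $X$ arrives from a central vertex $y$ along an edge $e$, and folds at a special point $r$ of the ray. Let $ge$ be the next edge of $\Omega$, so that $g^{-1}l\in X$. Since $X$ passes $y$, the strands $l$ and $g^{-1}l$ have the same two edges at $y$. These are edges of both $\Omega$ and $g^{-1}\Omega$. By \eqref{eq:axis}, $g\in\langle c\rangle\cap G_r=1$, a contradiction. This proves the claim.

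For (a), let $l\in\cL_\xi$. By the claim, its block $X$ in $\cL_e$ is the same for all $e$ near $\xi$, and $X\subset\cL_\xi$. Every finite subset of $\cL_\xi$ lies in $\cL_e$ for $e$ near $\xi$. So $X$ is a block of $\cL_\xi$.

For (b), the claim shows that all strands of the block have the same translate of $\Omega$ as an arc. This excludes kinds (S1) and (S2). It also excludes (S3), because the repelling end of $c$ is not in $G\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rigid} for surfaces with boundary}\label{ss:bordered}
This is the case $Q=0$ of the following statement.

\begin{proposition}\label{pr:free}
Let $M$ be good, and let $Q\subset M$ be a torsion $C$-submodule. Let $U\subset M$ be a finite-dimensional $A_{pq}$-submodule, where $(p,q)$ is minimal for $T$. Then
$$(\Lambda\otimes_{A_{pq}}U)\oplus(\Lambda\otimes_CQ)\to M$$
is injective, and its image has rank zero. Either of $U,Q$ may be zero.
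\end{proposition}

\begin{proof}
We may assume that $Q$ is finite-dimensional. Take the strands of $(p,q)$, together with the translates of the strand of kind (S4) with arc $\Omega$ and space $Q$. Then $d=0$. By Lemma \ref{le:count}, the image has rank zero and the family is tight. By Lemmas \ref{le:dichotomy}, \ref{le:minimal} and \ref{le:axis}(b), all blocks have one element. Apply Lemma \ref{le:count}(b).
\end{proof}

We record three consequences for use with closed surfaces. Put $\KK=\QQ(c)$.

\begin{lemma}\label{le:pure}
(a) Nonzero elements of $C$ are invertible in $\DD$, so $\KK\subset\DD$.

(b) $\Lambda\cap\KK=C$.

(c) If $w\in G\setminus\langle c\rangle$, then $C+Cw$ is free of rank two, and $\Lambda/(C+Cw)$ is a torsion-free left $C$-module.
\end{lemma}

\begin{proof}
(a) By Proposition \ref{pr:free}, the $C$-torsion of $\DD$ generates a $\Lambda$-submodule of $\DD$ of rank zero. Such a submodule is zero.

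(b) It suffices to show that no irreducible $f\in C$ is invertible in $\Lambda$. For this we check that $\operatorname{tr}c$ takes every value on representations with generators in $SL_2(\mathbb C)$. If $k\ge1$, this holds because every element of $SL_2(\mathbb C)$ is a commutator. If $k=0$, fix $g_2,\dots,g_m$ with nonscalar product. The allowed matrices $g_1$ form the quadric $\det=1$ in the affine space $\operatorname{tr}=2$ or $\operatorname{tr}=0$. On that space $\operatorname{tr}c$ is a nonconstant affine function, and the quadric meets every affine plane.

(c) Let $f\in C$ be irreducible. The module $\Lambda/\Lambda f$ is good by (a), and it contains $Q=C/(f)$ by (b). Suppose that $Q\cap wQ\ne0$. Take the translates of two strands: one with arc $\Omega$ and space $Q$, and one of kind (S3) joining $\xi$ to $w\xi$, with space $Q\cap wQ$. Then $U_\xi=Q$, so $d=0$ and the family is tight. The two strands lie in one block near $\xi$, which contradicts Lemma \ref{le:axis}(b).

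Thus for $h_1,h_2\in C$, the inclusion $h_1+wh_2\in\Lambda f$ implies that $f$ divides $h_1$ and $h_2$. This holds for all $w\notin\langle c\rangle$ and all irreducible $f$. The anti-automorphism $g\mapsto g^{-1}$ of $\Lambda$ gives the same conclusion from $h_1+h_2w\in f\Lambda$. This proves (c).
\end{proof}

\section{Closed surfaces}\label{sec:closed}

Let $\Sigma$ be closed and standard, and let $\Lambda=\Lambda_1*_C\Lambda_2$ as in \eqref{eq:amalgam}. Now $T$ denotes the tree of $G_2$.

\subsection{The hull}
Let $\DD_2$ be the hull of $\Lambda_2$ from Section \ref{sec:strands}. The algebra $\Lambda_1$ is free of rank four over its center $\QQ[z]$, where $z=s_{p_1p_2}$ and $c+c^{-1}=2+z$. The quaternion algebra $\DD_1=\QQ(z)\otimes_{\QQ[z]}\Lambda_1$ is a flat hull of $\Lambda_1$. It has dimension two over $\KK$. Also $\Lambda_1\cap\KK=C$, since $\Lambda_1$ is integral over $\QQ[z]$ and $C$ is integrally closed. By Lemmas \ref{le:pure} and \ref{le:hull}, $\Lambda$ has a hull $\DD$ containing $\DD_1$ and $\DD_2$.

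We use the defining representation $\Lambda_1\to M_2(\RR)$, which is faithful on the free group $G_1$. In particular, an element $w\in G_1\setminus\langle c\rangle$ does not commute with $c$, so $\DD_1=\KK\oplus\KK w$.

Fix $(p,q)$, $M$ and $U\ne0$ as in Theorem \ref{th:rigid}, and put $E=\Lambda\otimes_{A_{pq}}U$.

\subsection{Pairs that cross the cut}\label{ss:cross}
In this subsection $(p,q)$ is of type (I), and $\cL$ is the set of its strands in $Y$. Let $\varepsilon$ be the edge of $Y$ with stabilizer $\langle c\rangle$, and let $y_i$ be its endpoint with stabilizer $G_i$. Put
$$M_0=U_\varepsilon,\qquad M_i=U_{y_i}=\Lambda_iM_0\quad(i=1,2).$$
Let $d$ be the rank of the finitely generated $C$-module $M_0$.

Each $l\in\cL_{y_i}$ behaves in one of two ways at $y_i$. Either it has two edges at $y_i$ and trivial stabilizer in $G_i$. Or its arcs at $y_i$ end at a special point $r$, its stabilizer in $G_i$ is $G_r$, and its edges at $y_i$ form one $G_r$-orbit.

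Identify the edges $g\varepsilon$ at $y_2$ with the ends $g\xi$ of $T$. Then $\cL_{y_2}$ becomes a family of strands in $T$, of kinds (S3) and (S2) respectively, with $\cL_\xi=\cL_\varepsilon$.

\begin{lemma}\label{le:balance}
The $\Lambda_i$-module $M_i$ has rank $d/2$, and $\DD\otimes_{\Lambda_i}M_i\to\DD\otimes_{\Lambda_i}M$ is injective, for $i=1,2$. Moreover, $\KK\otimes_CM_0=\DD_1\otimes_{\Lambda_1}M_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:hull}, $M$ is good over each $\Lambda_i$. So $\rk M_2\le d/2$ by Lemma \ref{le:count}.

Each $l\in\cL_\varepsilon$ has a second edge $w^{-1}\varepsilon$ at $y_1$, so $U_l+wU_l\subset M_0$. Since $\DD_1=\KK\oplus\KK w$, the subspace $\KK\otimes_CM_0$ of $\QQ(z)\otimes_{\QQ[z]}M$ is $\DD_1$-stable. This gives the last claim, and $\rk M_1=d/2$.

By Lemma \ref{le:hull} again, $\DD\otimes_CM_0$ embeds in $\bigoplus_i\DD\otimes_{\Lambda_i}M$. So the images of the two modules $\DD\otimes_{\Lambda_i}M_i$ have total rank at least $d$. Hence each image has rank exactly $d/2$.
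\end{proof}

In particular, the family $\cL_{y_2}$ in $T$ is tight.

\begin{lemma}\label{le:side2}
Every block $X$ of $\cL_\varepsilon$ passes or folds at $y_2$. No nontrivial power of $c$ preserves $X$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:axis}(a), $X$ is a block at the edges of $\Omega$ near $\xi$. Follow it in $T$ away from $\xi$, using Lemma \ref{le:dichotomy}.

Suppose that it never folds. Then all its arcs end at the same point $g\xi$. By Lemma \ref{le:axis}(a) at that end, $X$ is a block of $\cL_{g\varepsilon}$. So it passes $y_2$.

Otherwise it folds at some $r$ after passing along the ray $J$ between $\xi$ and $r$. For $l\in X$, the arc either ends at $r$, or equals $J\cup gJ$ with $g\in G_r$ and $g^{-1}l\in X$. So $X$ also folds at $r$ in $Y$.

If $c^jX=X$ with $j\ne0$, then each $T_l$, $l\in X$, contains all the edges $c^{jn}e$, $n\in\ZZ$, for some edge $e$ of $\Omega$. So it contains $\Omega$. This is impossible, as the ends of $T_l$ lie in $G_2\xi$.
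\end{proof}

The set $\cL_\varepsilon/\langle c\rangle$ is finite, so the blocks of $\cL_\varepsilon$ are finite. Moreover,
\begin{equation}\label{eq:blocks}
\KK\otimes_CM_0=\bigoplus_X\KK\otimes U_X,
\end{equation}
where $X$ runs over representatives of the $\langle c\rangle$-orbits of blocks.

\begin{lemma}\label{le:side1}
Every block $X$ of $\cL_\varepsilon$ passes or folds at $y_1$.
\end{lemma}

\begin{proof}
We adapt the eigenvalue argument of Lemma \ref{le:dichotomy}. Consider finite-dimensional $\QQ$-spaces $H$ with a left $\KK$-linear map $\mu:\DD_1\otimes H\to\KK\otimes H$ that is the identity on $\KK\otimes H$. Such a map amounts to one element of $\KK\otimes\operatorname{End}H$. So these objects form an abelian category in which every object has finite length. The space $U_X$ is an object, with $\mu(y\otimes m)=\pi(ym)$, where $\pi$ is the projection onto $\KK\otimes U_X$ in \eqref{eq:blocks}.

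We need two kinds of simple objects. For $y\in\DD_1\setminus\KK$, let $\mathsf S_y$ be the one-dimensional object with $\mu(y\otimes-)=0$. Then $\mathsf S_y\cong\mathsf S_{y'}$ if and only if $\KK y=\KK y'$.

Next let $w\in G_1\setminus\langle c\rangle$ be non-parabolic. Its trace $w+w^{-1}\in\QQ[z]$ is not constant, for a constant trace equals its value $\pm2$ at $N_{p_1}=N_{p_2}=0$. So $w$ is transcendental over $\QQ$, and the nonzero elements of $\mathsf P_w=\QQ+\QQ w$ are invertible in $\DD_1$. Multiplication in $\DD_1=\KK\otimes\mathsf P_w$ therefore makes $\mathsf P_w$ a simple object.

A morphism $\mathsf P_{w'}\to\mathsf P_w$ is right multiplication by some $y\in\mathsf P_w$ with $w'y\in\mathsf P_w$. Hence $\operatorname{End}\mathsf P_w=\QQ$. If $y\ne0$, then $w'$ commutes with $w$, so up to sign both are powers of one transcendental element. Comparing exponents in $w'y\in\mathsf P_w$ gives $w'=\pm w^{\pm1}$.

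Each $U_l$, $l\in X$, lies in a subobject of $U_X$ whose composition factors are all isomorphic. To see this, suppose first that the arc of $l$ continues along $w^{-1}\varepsilon$. Then $wl\in\cL_\varepsilon$, and $w$ is determined up to left multiplication by powers of $c$. If $wl\in\langle c\rangle X$, we normalize $w$ so that $wl\in X$. There are three cases.

(A) $wl\notin\langle c\rangle X$. Then $\pi(wU_l)=0$, and $U_l$ is a sum of copies of $\mathsf S_w$.

(B) $wl\in X$ and $w\in G_r$ for a cusp $r$. We include here the case where the arc ends at $r$. Then $U_l+N_rU_l$ is a subobject, and all its composition factors are $\mathsf S_{N_r}$.

(C) $wl\in X$ and $w$ is not parabolic. Then $U_l+wU_l$ is a sum of copies of $\mathsf P_w$.

Since $X$ is connected, the simple object is the same for all $l\in X$. We have $\mathsf S_w\not\cong\mathsf S_{N_r}$, because $w$ is invertible and $N_r$ is not. So all strands of $X$ fall under the same case.

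In case (B), $\KK N_r=\KK N_{r'}$ gives $N_rN_{r'}=0$, and hence $r=r'$. So $X$ folds at $r$.

In case (A), the line $\KK w$ determines the edge $w^{-1}\varepsilon$. So this edge is the same for all $l\in X$, and $X$ lies in a block $Z$ of $\cL_{w^{-1}\varepsilon}$. The block $wZ$ of $\cL_\varepsilon$ contains $wl$, whose arc continues along $w\varepsilon$. As $l\notin\langle c\rangle wZ$, this block also falls under (A). So $Z\subset\cL_\varepsilon$, and $Z=X$ by connectedness. Thus $X$ passes $y_1$.

In case (C), $U_X$ is a direct sum of copies of one $\mathsf P_w$. Therefore $U_X=H\oplus wH$, where $H=\{m\in U_X:wm\in U_X\}$. The element attached to each $l\in X$ is $\pm w$ or $\pm w^{-1}$. Accordingly, $U_l$ lies in $H$ or in $wH$. Both possibilities occur, for $l$ and for $wl$. This contradicts connectedness, so (C) does not arise.
\end{proof}

\begin{proposition}\label{pr:cross}
(a) $E$ is the cokernel of $\Lambda\otimes_CM_0\to\bigoplus_i\Lambda\otimes_{\Lambda_i}M_i$, and $\rk E=0$.

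(b) If $Q$ is the torsion submodule of the $C$-module $M/M_0$, then $\Lambda_2\otimes_CQ\to M/M_2$ is injective.
\end{proposition}

\begin{proof}
By Lemmas \ref{le:side2}, \ref{le:side1} and \ref{le:minimal}, all blocks of $\cL_\varepsilon$ have one element. So $M_0=\bigoplus_{l\in\cL_\varepsilon}U_l$.

Let $E_i=\bigoplus_{l\in\cL_{y_i}/G_i}\Ind U_l$, with induction to $\Lambda_i$, and choose the representatives in $\cL_\varepsilon$. A strand with second edge $w^{-1}\varepsilon$ contributes $\Lambda_i\otimes U_l$ to $E_i$, and $(C\oplus Cw)\otimes U_l$ to $M_0$. A strand ending at $r$ contributes $\Lambda_i\otimes_{A_r}U_l$ to $E_i$, and $C\otimes U_l$ to $M_0$. Hence $\rk E_i=d/2$.

We claim that $E_i=M_i$. The kernel of the surjection $E_1\to M_1$ is $\QQ[z]$-torsion, since the ranks agree. But $E_1$ is a direct sum of copies of $\Lambda_1$ and of left ideals $\Lambda_1N_r$, so it is torsion-free. Thus $E_1=M_1$.

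In $T$, each strand is a block by itself near the infinite ends of its arcs, by Lemma \ref{le:axis}(a). A block with one element cannot fold at an interior vertex of an arc. So each strand is a block by itself at all its edges. Lemma \ref{le:count}(b) now gives $E_2=M_2$.

A homomorphism from the cokernel in (a) to a module $M'$ is therefore an equivariant collection of maps $U_l\to M'$, $l\in\cL$. This is the same as a homomorphism $E\to M'$. The map in (a) is injective after tensoring with $\DD$, by Lemma \ref{le:hull}. So $\rk E=d/2+d/2-d=0$.

For (b), we first show that $M_2/M_0$ is torsion-free over $C$. Its summands are the modules $(\Lambda_2/(C+Cw))\otimes U_l$ and $(\Lambda_2/CA_r)\otimes_{A_r}U_l$. Those of the first kind are torsion-free by Lemma \ref{le:pure}(c).

For the second kind, the same lemma shows that $CA_r\cong C\otimes A_r$ and that $P=\Lambda_2/CA_r$ is torsion-free. Free $A_r$-modules are injective, so $P$ is a free right $A_r$-module. For the same reason, multiplication by $0\ne f\in C$ is a split injection $P\to P$ of right $A_r$-modules. So it stays injective on $P\otimes_{A_r}U_l$.

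Thus $Q$ embeds in $M/M_2$. This module is good over $\Lambda_2$, because $M$ is good and $\DD\otimes_{\Lambda_2}M_2\to\DD\otimes_{\Lambda_2}M$ is injective. Apply Proposition \ref{pr:free}.
\end{proof}

\subsection{Proof of Theorem \ref{th:rigid} for closed surfaces}
Both assertions of Proposition \ref{pr:cross} also hold for the other two types of primitive pairs, with the following choices.

$\bullet$ For type (II), take $M_0=M_1=0$ and $M_2=\Lambda_2U$. Both assertions follow from Proposition \ref{pr:free}.

$\bullet$ For type (III), take $M_0=M_2=0$ and $M_1=U$. Here $A_{pq}=\Lambda_1$ and $U$ is $\QQ[z]$-torsion, which gives (a). Proposition \ref{pr:free} gives (b).

In all cases $\rk E=0$. Let $K$ be the kernel of $E\to M$. The image of $E$ is good, so $\rk K=0$. Hence $K$ has no nonzero homomorphism to a $\DD$-module. By (a), the sequence \eqref{eq:MV}, flatness and the snake lemma,
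$$K\cong\ker\Bigl(\Lambda\otimes_C(M/M_0)\to\bigoplus_i\Lambda\otimes_{\Lambda_i}(M/M_i)\Bigr).$$
The $C$-module $Q'=(M/M_0)/Q$ is flat, so $\Lambda\otimes_CQ'$ embeds in $\DD\otimes_CQ'$. Therefore $K\subset\Lambda\otimes_CQ$. By (b), and since $\Lambda$ is flat over $\Lambda_2$, the module $\Lambda\otimes_CQ$ embeds in $\Lambda\otimes_{\Lambda_2}(M/M_2)$. So $K=0$. \qed

\section{Appendix: Hulls and universal localizations}

We use two published results. First, for any coproduct $\Lambda=\Lambda_1*_C\Lambda_2$ and any $\Lambda$-module $M$, the sequence
\begin{equation}\label{eq:MV}
0\to\Lambda\otimes_CM\to(\Lambda\otimes_{\Lambda_1}M)\oplus(\Lambda\otimes_{\Lambda_2}M)\to M\to0
\end{equation}
is exact. The same holds for any tree of rings \cite[Theorem 2]{D}. The second result is the following.

\begin{theorem}[{Schofield \cite[Chapters 4 and 5]{S}}]\label{th:schofield}
Let $\DD_1,\DD_2$ be simple Artinian rings with a common subfield $\KK$, not necessarily central. Then $R=\DD_1*_\KK\DD_2$ embeds in a simple Artinian universal localization $\DD$ of $R$, their simple Artinian coproduct. As for every universal localization, $\Tor_1^R(\DD,\DD)=0$.
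\end{theorem}

\begin{lemma}\label{le:hull}
Let $(C,\KK)$ be $(\QQ,\QQ)$ or $(\QQ[c^{\pm1}],\QQ(c))$. For $i=1,2$, let $\DD_i\supset\KK$ be a hull of $\Lambda_i$ with $\Lambda_i\cap\KK=C$. Then $\Lambda=\Lambda_1*_C\Lambda_2$ is flat over $\Lambda_i$ and over $C$, and the ring $\DD$ of Theorem \ref{th:schofield} is a hull of $\Lambda$. A $\Lambda$-module $M$ is good if and only if it is good over both $\Lambda_i$ and the map $\DD\otimes_CM\to\bigoplus_i\DD\otimes_{\Lambda_i}M$ is injective.
\end{lemma}

\begin{proof}
The bimodule $\bar\Lambda_i=\Lambda_i/C$ embeds in $\DD_i/\KK$, so it is flat over $C$ on both sides. The ring $\Lambda$ is the union of the chain
$$\Lambda_1\subset\Lambda_2\Lambda_1\subset\Lambda_1\Lambda_2\Lambda_1\subset\cdots,$$
whose factors are quotients of the alternating products $\cdots\otimes_C\bar\Lambda_1\otimes_C\bar\Lambda_2\otimes_C\Lambda_1$. For $R=\DD_1*_\KK\DD_2$, the factors of the analogous chain equal the analogous products over $\KK$, by the normal form for coproducts over a field \cite{B}. By flatness, the former products embed in the latter. Hence $\Lambda\subset R$, and the factors of the chain for $\Lambda$ are flat right $\Lambda_1$-modules. So $\Lambda$ is flat over $\Lambda_1$, and likewise over $\Lambda_2$ and $C$.

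Since $\DD$ is flat over $C$ and over $\DD_i$, the sequence \eqref{eq:MV} gives $\Tor_2^\Lambda(\DD,M)=0$ and an exact sequence
$$0\to\bigoplus_i\Tor_1^{\Lambda_i}(\DD,M)\to\Tor_1^\Lambda(\DD,M)\to\DD\otimes_CM\to\bigoplus_i\DD\otimes_{\Lambda_i}M.$$
This proves the criterion for goodness.

For $M=\DD$, the first term vanishes because $\DD$ is flat over $\DD_i$ on both sides. The last map is injective, because its composite with the projections to $\DD\otimes_{\DD_i}\DD$ is the corresponding map for $R$, whose kernel is $\Tor_1^R(\DD,\DD)=0$.
\end{proof}

Every $b\in\Lambda[S^{-1}]$ is a sum of products of elements of $\Lambda$ and inverses of elements of $S$. So there are $b_0=1,b_1,\dots,b_n$ in $\Lambda[S^{-1}]$, and $s_i\in S$, $a_{ij}\in\Lambda$, with
\begin{equation}\label{eq:linear}
s_ib_i=\sum_{j<i}a_{ij}b_j\quad(1\le i\le n),\qquad b\in\sum_j\Lambda b_j.
\end{equation}

\begin{lemma}\label{le:criterion}
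Let $\DD$ be a hull of $\Lambda$, let $S\subset\Lambda\cap\DD^\times$, and put $\BB=\Lambda[S^{-1}]$. Suppose that each $\Lambda/\Lambda s$, $s\in S$, has a finite filtration whose factors $E$ are null, have no null submodules other than $0$ and $E$, and satisfy $\BB\otimes_\Lambda E=0$. Then $\BB\to\DD$ is injective.
\end{lemma}

\begin{proof}
Let $b$ lie in the kernel. Let $P$ be the module with generators $b_0,\dots,b_n$ and the linear relations in \eqref{eq:linear}. It contains $\Lambda b_0\cong\Lambda$, and $P/\Lambda$ is filtered by the modules $\Lambda/\Lambda s_i$. So $P$ is good and $\DD\otimes_\Lambda P=\DD$.

Let $K$ be the kernel of $P\to\BB\to\DD$. Then $b$ lies in the image of $K$ in $\BB$. Both $K$ and $P/K\subset\DD$ are good. So $\DD\otimes_\Lambda K$ embeds in $\DD\otimes_\Lambda P=\DD$, and this embedding is the zero map. Hence $K$ is null.

Since $K\cap\Lambda=0$, the module $K$ embeds in $P/\Lambda$. By the Jordan--H\"older theorem in the abelian category of null modules, $K$ has a finite filtration by modules $E$ as in the statement. Thus $\BB\otimes_\Lambda K=0$. So $K\to\BB$ is zero, and $b=0$.
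\end{proof}

\begin{lemma}\label{le:universal}
Let $\Lambda$ be contained in a skew field $\mathcal F$ over which all stably full matrices are invertible, and let $S\subset\Lambda\setminus\{0\}$. If $\Lambda[S^{-1}]$ embeds in a simple Artinian ring $\DD$, then $\Lambda[S^{-1}]\to\mathcal F$ is injective.
\end{lemma}

\begin{proof}
By \eqref{eq:linear}, every $b\in\Lambda[S^{-1}]$ has the form $\lambda P^{-1}\mu$. Here $\lambda$ is a row, $\mu$ is a column, and $P$ is a triangular matrix of some size $n$, all over $\Lambda$, and $P$ has diagonal entries in $S\cup\{1\}$. Over $\mathcal F$ and over $\DD$, the matrix $P'=\left(\begin{smallmatrix}P&\mu\\ \lambda&0\end{smallmatrix}\right)$ has normalized rank $n+\rk b$.

If $b$ vanishes in $\mathcal F$, then $P'$ is not stably full. So some $P'\oplus I_t$ factors through $\Lambda^{n+t}$, and $P'$ has rank at most $n$ over $\DD$. Hence $b$ vanishes in $\DD$, and $b=0$.
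\end{proof}

\end{document}
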